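\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\title[Contraction beyond the isoclinic point]
{Contraction in concave fibers beyond the isoclinic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alsed\`a and Misiurewicz proved that trajectories of an equiconcave
sequence of interval maps approach each other if they stay below the
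isoclinic points. We replace this assumption by a weaker one on periodic
orbits, which for families of maps is necessary up to an arbitrarily
small rescaling. For the multiples of one strictly concave map we find
the exact condition: contraction holds over every base if and only if it
holds over a base of period two. We also answer in the negative both
questions of Alsed\`a and Misiurewicz on attracting graphs.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find out how far concavity of the fiber maps of a skew
product forces contraction in the fibers. We work with maps of
$B\times[0,a]$ of the form
\begin{equation}\label{skew}
F(\te,x)=(R(\te),\psi_\te(x)),
\end{equation}
where each $\psi_\te$ is concave and fixes $0$. Along one orbit of $R$
this is a nonautonomous system $x_{n+1}=f_n(x_n)$. We call it
\emph{synchronizing} if $|x_n-y_n|\to0$ for every two trajectories that
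avoid $0$.

Keller~\cite{Keller} studied the case when $R$ is an irrational rotation
and $\psi_\te=g(\te)f$ with $f$ increasing; unimodal maps $f$ were
considered in~\cite{AM08}. Alsed\`a and Misiurewicz~\cite{AM} discovered
that contraction can be proved with no information on the base. Their
main result \cite[Theorem~5.3]{AM} says that two trajectories of an
equiconcave sequence are asymptotic if at every moment they lie below
the \emph{isoclinic point} of the map that is applied to them. This is
the point where the inequality $|f'(x)|<f(x)/x$ stops being true. Thus,
each single step is required to contract the distance $|\log(x/y)|$. The
same requirement underlies the theory of path stability and of cave
functions (see~\cite{Chen,Krause}).

Here we allow steps that expand. We prove that, as long as the
excursions beyond the isoclinic points keep away from the endpoint $a$,
the only possible obstruction to contraction is a repelling periodic
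orbit of a slightly rescaled block of the sequence. If there is none,
then
\[
\sum_{n=0}^\infty|x_n-y_n|^2\le C\,|\log(x_0/y_0)|
\]
(Theorem~\ref{main}). This contains the theorem of~\cite{AM} and adds to
it an estimate with the best possible exponent. It follows that for any
equiconcave family the range of amplitudes in which all sequences
synchronize is determined, up to its boundary, by the periodic
sequences.

One would like to include the boundary. We show that in general this is
impossible, already for three maps (Example~\ref{three}). For the
multiplicative forcing $\psi_\te=g(\te)f$, $0\le g\le1$, it is possible,
and period two suffices (Theorem~\ref{exact}). Namely, if $f$ is strictly
concave with the largest fixed point $p$, then contraction holds for all
$R$ and $g$ if and only if
\[
\frac{f(f(x))}{x}\ \text{ strictly decreases and }\
x\,f(f(x))\ \text{ strictly increases on }(0,p].
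\]
For $f(x)=rx(1-x)$ the isoclinic condition means $r<8/3$, while the
exact range is $r\le3$.

These results have an analogue for bounded sets of matrices, where
periodic products determine the maximal growth rate~\cite{BW} but need
not attain it~\cite{BM}. For the Ricker maps, which are not concave,
global stability of periodic sequences with parameters below the period
doubling value is due to Sacker~\cite{Sacker}; see also~\cite{Liz}.
Position dependent weights, which we use in the proof of
Theorem~\ref{exact}, were applied to independent random logistic maps by
Steinsaltz~\cite{Ste}; for such maps see also~\cite{Car}.

In the last part we turn to attractors. We extend the results
of~\cite{AM} on the existence of attracting graphs, and Keller's
criterion for a positive invariant graph, to the new range. Then we
answer the two questions posed in~\cite{AM}. A pinched strange
nonchaotic attractor excludes any Borel graph that attracts in all
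fibers. Moreover, over each irrational rotation there is a continuous
monotone equiconcave system whose pullback attractor vanishes almost
everywhere, and for which no measurable graph attracts almost
everywhere.

Section~\ref{sec-el} collects the estimates for a single map. In
Section~\ref{sec-ns} we treat general sequences, and in
Section~\ref{sec-mf} the multiples of one map. Attracting graphs are
constructed in Section~\ref{sec-ag}, and the two questions are answered
in Section~\ref{sec-ma}. We quote statements of~\cite{AM} by their
numbers in the arXiv version.

\section{Elasticity}\label{sec-el}

Let $\CC$ be the set of continuous strictly concave maps
$f:[0,a]\to[0,a]$ with $f(0)=0$. Such a map is at most two-to-one. On
$(0,a)$ it is positive, locally Lipschitz, and differentiable outside a
countable set. We write $f'$ for the left derivative and $f^2$ for
$f\circ f$.

\begin{definition}
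The \emph{elasticity} of $f\in\CC$ at $x\in(0,a)$ is
$L_f(x)=xf'(x)/f(x)$. As in~\cite{AM}, the \emph{isoclinic point} of $f$
is
\[
b=\sup\{x\in(0,a):|L_f(x)|<1\},
\]
and a subset of $\CC$ is \emph{equiconcave}, with constant $\beta>0$, if
$f(x)+\beta(\max f)x^2$ is concave for each of its elements $f$.
\end{definition}

The elasticity is the derivative in the coordinate $\log x$, so it obeys
the chain rule. Multiplying $f$ by a positive number changes none of
$L_f$, $b$ and $\beta$.

\begin{lemma}\label{el}
Let $f\in\CC$, $L=L_f$ and $0<x\le y<a$.
\begin{enumerate}
\item[(a)] We have $-x/(a-x)\le L(x)<1$. Moreover, $b\ge a/2$ and $f$
decreases on $[b,a]$.
\item[(b)] If $L(x)\le0$, then $L(y)\le(y/x)L(x)$.
\item[(c)] If $x\le b$, then $L(x)\ge-x/b$. If $x>b$, then $L(x)<-1$.
\item[(d)] If $f(x)+\beta(\max f)x^2$ is concave, then
$L(x)\le1-\beta x^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
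By strict concavity,
\[
-\frac{f(x)}{a-x}\le\frac{f(a)-f(x)}{a-x}\le f'(x)<\frac{f(x)}x.
\]
In particular, $|L|<1$ on $(0,a/2)$ and to the left of the maximum point
of $f$. This gives (a). If $f'(x)\le0$, then $f'(y)\le f'(x)$ and
$f(y)\le f(x)$, which gives (b).

Let $x<b$ and $L(x)\le0$. There are points $y>x$, arbitrarily close to
$b$, with $|L(y)|<1$, so $|L(x)|\le x/b$ by (b). The case $x=b$ follows
by left continuity. If $b<x'<x$, then $L(x')\le-1$, so $L(x)<-1$ by (b).
This proves (c).

Finally, put $\alpha=\beta\max f$. The concave function
$f(x)+\alpha x^2$ vanishes at $0$, so
$xf'(x)+2\alpha x^2\le f(x)+\alpha x^2$. Dividing by $f(x)\le\max f$ we
get (d).
\end{proof}

We will use the change of variables in the following form. If $G$ is
locally Lipschitz on an open set $U\subset\R$, the set $G(U)$ contains
an interval $J$, and $h\ge0$ is Borel, then
\begin{equation}\label{cov}
\int_Jh(u)\,du\le\int_Uh(G(z))\,|G'(z)|\,dz.
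\end{equation}

\section{Nonautonomous systems}\label{sec-ns}

Let $(f_n)_{n=0}^\infty$ be a sequence in $\CC$, with elasticities $L_n$
and isoclinic points $b_n$. We index the trajectories so that
$x_{n+1}=f_n(x_n)$, and call a trajectory \emph{positive} if all its
terms are positive. We leave out sequences that contain the zero map,
since for them all trajectories merge.

\begin{definition}
A \emph{$\delta$-cycle over $[i,j]$}, where $i<j$, is a sequence of
points $w_i,\dots,w_j\in(0,a)$ such that $w_j=w_i$ and
\[
w_{k+1}=t_kf_k(w_k),\qquad|\log t_k|\le\delta\qquad(i\le k<j).
\]
It is \emph{repelling} if each $f_k$ is differentiable at $w_k$ and the
multiplier $\prod_{k=i}^{j-1}t_kf_k'(w_k)=\prod_{k=i}^{j-1}L_k(w_k)$ has
modulus larger than $1$.
\end{definition}

\begin{theorem}\label{main}
Let $(f_n)_{n=0}^\infty$ be equiconcave with constant $\beta$. Let
$(x_n)$ and $(y_n)$ be positive trajectories, and put
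$E=\{n:\max(x_n,y_n)>b_n\}$. Assume that for some $\delta>0$
\begin{enumerate}
\item[(i)] $\max(x_n,y_n)\le e^{-\delta}a$ for all $n\in E$;
\item[(ii)] there is no repelling $\delta$-cycle over $[i,j]$ with
$i,j\in E$.
\end{enumerate}
Then, with $C$ depending only on $a$, $\beta$ and $\delta$,
\begin{equation}\label{l2}
\sum_{n=0}^\infty|x_n-y_n|^2\le C\,|\log(x_0/y_0)|.
\end{equation}
\end{theorem}

In the setting of Theorems~5.2 and~5.3 of~\cite{AM} the set $E$ is
empty, so both assumptions hold trivially.

\begin{proof}
Fix $s\in(1,e^{\delta/3}]$ so close to $1$ that
\begin{equation}\label{defs}
1-se^{-\delta}\ge e^{-\delta/3}(1-e^{-\delta}),
\end{equation}
and put $M=1/(1-se^{-\delta})$. Divide $[a/2,a]$ into $K=K(\delta)$
intervals, called \emph{cells}, each with the ratio of the endpoints at
most $e^{\delta/3}$.

Let $I_n$ be the open interval between $x_n$ and $y_n$. Let $U_n$ be the
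open set of those $z=z_0$ whose trajectory satisfies $z_k\in I_k$ for
$0\le k\le n$. Since $f_k(I_k)\supset I_{k+1}$, the map $z\mapsto z_n$
sends $U_n$ onto $I_n$. We disregard the countably many $z$ for which
some $f_k$ is not differentiable at $z_k$ or at $sz_k$. For $z\in U_n$
put
\[
P_n(z)=\prod_{k<n}|L_k(z_k)|.
\]
Call $k$ \emph{bad} if $z_k>b_k$, and \emph{good} otherwise. Let $N$ be
the number of bad $k<n$. We claim that
\begin{equation}\label{gain}
P_n(z)\le M^Ks^{-N}.
\end{equation}

To prove this, we push the trajectory up at the bad times. For $k<n$ set
$w_k=sz_k$ if $k$ is bad and $w_k=z_k$ if $k$ is good. A bad $k$ belongs
to $E$, so $a/2<z_k\le e^{-\delta}a$. For such $k$, Lemma~\ref{el} gives
\begin{equation}\label{push}
s|L_k(z_k)|\le|L_k(w_k)|\le M,
\end{equation}
while concavity and~\eqref{defs} give
\[
f_k(z_k)\ge f_k(w_k)\ge\frac{a-sz_k}{a-z_k}f_k(z_k)
\ge e^{-\delta/3}f_k(z_k).
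\]
Hence $1\le w_{k+1}/f_k(w_k)\le e^{2\delta/3}$ for all $k<n-1$. If $i<j$
are bad and $w_i,w_j$ lie in the same cell, then
$w_i,\dots,w_{j-1},w_i$ is therefore a $\delta$-cycle over $[i,j]$, and
by (ii),
\[
\prod_{i\le k<j}|L_k(w_k)|\le1.
\]
Now let $i$ be the first bad time, and let $j\in[i,n)$ be the last bad
time for which $w_j$ is in the cell of $w_i$. The times $i,\dots,j$
contribute at most $M$ to $\prod_{k<n}|L_k(w_k)|$. Repeat this, starting
from the first bad time after $j$, and so on. No cell is used twice, so
we obtain at most $K$ blocks. The times outside the blocks are good, and
their factors are at most $1$. Thus $\prod_{k<n}|L_k(w_k)|\le M^K$,
and~\eqref{gain} follows from~\eqref{push}.

We also have $P_n(z)\le M^NQ$, where $Q$ is the product of $|L_k(z_k)|$
over the good $k<n$. Fix $\tau\in(0,1)$ so small that
$\sigma=M^\tau s^{\tau-1}<1$, and define
\[
\eps_k(u)=
\begin{cases}
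1-|L_k(u)|^\tau&\text{if }u\le b_k,\\
1-\sigma&\text{if }u>b_k.
\end{cases}
\]
Then $0\le\eps_k\le1$. Using~\eqref{gain} for $P_n^{1-\tau}$ and the
second bound for $P_n^\tau$, we get
\[
P_n(z)\le M^K\sigma^NQ^\tau=M^K\prod_{k<n}\bigl(1-\eps_k(z_k)\bigr).
\]
By telescoping, the sum of $\eps_n(z_n)P_n(z)$ over all $n$ with
$z\in U_n$ is at most $M^K$. Since $|dz_n/dz|=P_n(z)z_n/z$, we obtain
from~\eqref{cov}
\begin{equation}\label{sum}
\sum_{n=0}^\infty\int_{I_n}\eps_n(u)\frac{du}u
\le\sum_{n=0}^\infty\int_{U_n}\eps_n(z_n)P_n(z)\frac{dz}z
\le M^K|\log(x_0/y_0)|.
\end{equation}

It remains to estimate the left-hand side from below. We have
$1-t^\tau\ge\tau(1-t)$ for $t\in[0,1]$. By Lemma~\ref{el}, the ratio
$\eps_n(u)/u$ is at least $\tau\beta u$ if $L_n(u)\ge0$, at least
$\tau(b_n-u)/a^2$ if $L_n(u)<0$ and $u\le b_n$, and at least
$(1-\sigma)u/a^2$ if $u>b_n$. So
$\eps_n(u)/u\ge c_0\dist(u,\{0,b_n\})$, where $c_0>0$ depends only on
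$a,\beta,\delta$. The set of $u>0$ with $\dist(u,\{0,b_n\})\le r$ has
measure at most $3r$. Therefore
\[
\int_{I_n}\eps_n(u)\frac{du}u\ge c_0\int_0^{|I_n|/3}(|I_n|-3r)\,dr
=\frac{c_0}6|x_n-y_n|^2,
\]
and~\eqref{l2} follows from~\eqref{sum}.
\end{proof}

The exponent $2$ cannot be lowered, even for monotone maps.

\begin{example}
Let $a=1$ and take any $y_n\in(0,1/2]$ with $\sum y_n^2<\infty$. Put
\[
f_n(x)=c_n\bigl(\min(x/y_n,1)+x(2-x)\bigr),
\]
where $c_n\le1/2$ is chosen so that $f_n(y_n)=y_{n+1}$. These maps are
increasing and equiconcave with constant $1/2$. For $x<y_n$ we have
\[
\frac{f_n(x)}{y_{n+1}}=\frac x{y_n}\cdot\frac{1+y_n(2-x)}{1+y_n(2-y_n)}
\le\frac x{y_n}(1+y_n^2).
\]
Hence, if $x_0>0$ is small, then $y_n-x_n\ge y_n/2$ for all $n$.
\end{example}

Now we pass to families. A family $\FF\subset\CC$ will be called
\emph{synchronizing} if every sequence of its elements is synchronizing.
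For $T\subset(0,1]$ we write $T\FF=\{tf:t\in T,\ f\in\FF\}$. A set $T'$
is \emph{well inside} $T$ if there is $\delta>0$ such that
$[e^{-\delta}t,e^\delta t]\subset T$ for all $t\in T'$.

\begin{corollary}\label{family}
Let $\FF\subset\CC$ be equiconcave and let $T\subset(0,1)$ be open. The
following conditions are equivalent:
\begin{enumerate}
\item[(a)] $T'\FF$ is synchronizing for every $T'$ well inside $T$;
\item[(b)] every periodic sequence in $T\FF$ is synchronizing;
\item[(c)] every composition of maps from $T\FF$ has at most one
positive fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite subsets of $T$ are well inside $T$, so (a) implies (b). Clearly,
(b) implies (c). Assume (c). Suppose that a composition $G$ has a fixed
point $z\in(0,a)$ with $|G'(z)|>1$. Then $G^2(x)>x$ just to the right of
$z$, while $G^2(a)\le a$. So $G^2$ has a second positive fixed point,
which is impossible. Thus, if $T'$ is well inside $T$ with constant
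$\delta$, a sequence in $T'\FF$ has no repelling $\delta$-cycles. Its
maps are bounded by $e^{-\delta}a$, so Theorem~\ref{main} applies from
time $1$ on.
\end{proof}

In particular, the supremum of those $t\le1$ for which $(0,t]\FF$ is
synchronizing does not change if we test only the periodic sequences. At
the supremum itself the periodic test may give a wrong answer.

\begin{example}\label{three}
We construct an equiconcave family $\FF=\{g_0,g_1,g_2\}$ which is not
synchronizing, although every periodic sequence in $(0,1]\FF$ is. Let
$a=\sqrt{12}$, $\alpha=1/\sqrt2$, $c_1=3$, $c_2=2-\alpha$, $v_0=\sqrt2$
and $v_1=v_2=\sqrt{23/2}$. On $[v_i,a]$ define $g_i$ by
\[
g_0(x)=\sqrt{12-(x^2-2)/10},\qquad
g_i(x)=\sqrt{c_i+10(12-x^2)}\quad(i=1,2),
\]
and on $[0,v_i]$ put $g_i(x)=g_i(v_i)(x/v_i)^{1/240}$. On each piece the
second derivative is bounded above by a negative constant, and at $v_i$
the derivative jumps down. Hence $\FF$ is equiconcave.

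For $2\le x^2\le7$, the map $g_1\circ g_0$ adds $1$ to $x^2$, and
$g_2\circ g_0$ subtracts $\alpha$ from $x^2$. Start with $x^2=3$ and
$y^2=4$, and keep applying $g_1\circ g_0$ when $x^2<4$ and
$g_2\circ g_0$ otherwise. At all even times we have $x^2\in[3,5)$ and
$y^2=x^2+1$. So $\FF$ is not synchronizing.

Let $m(x)$ be equal to $1$ for $x^2\le1$, to $x^2$ for $1\le x^2\le10$,
and to $10x^2$ for $x^2>10$. This function is nondecreasing, with values
in $[1,120]$. In the metric $d$ on $(0,a]$ with the length element
$m(x)\,dx/x$, the map $tg_i$ multiplies lengths at $x$ by
\[
q(x)=|L_{g_i}(x)|\,m(tg_i(x))/m(x).
\]
Put $J_0=[v_0,\sqrt{10}]$ and $J_1=J_2=[v_1,a]$. For $t=1$, direct
computation gives $q=1$ inside $J_i$ and $q\le1/2$ outside $J_i$. For
$t<1$ we have $m(ty)\le\max(1,t^2m(y))$, so
$q\le\max(1/2,1/c_2,t^2)<1$.

Let $G$ be a composition of maps from $(0,1]\FF$. It does not expand
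$d$, and it has a fixed point $z>0$, because $G(x)>x$ for small $x>0$.
We claim that near $z$ it has a Lipschitz constant $\kappa<1$. Otherwise
all multipliers $t$ are $1$, and along the cycle of $z$ each $g_i$ is
applied at a point of $J_i$. Since $g_i(J_i)\cap J_i=\emptyset$, the map
$g_0$ then alternates cyclically with the other two maps. So a nonempty
sum of the numbers $1$ and $-\alpha$ is zero, a contradiction. It
follows that for some $r>0$ and all $x>0$,
\[
d(G(x),z)\le d(x,z)-(1-\kappa)\min(d(x,z),r).
\]
Thus all positive trajectories of $G$ converge to $z$, and the
corresponding periodic sequence is synchronizing.
\end{example}

\section{Multiplicative forcing}\label{sec-mf}

For the multiples of a single map the phenomenon of Example~\ref{three}
does not occur. Here we need neither equiconcavity nor smoothness.

\begin{theorem}\label{exact}
Let $f\in\CC$ and let $p$ be its largest fixed point. The following
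conditions are equivalent:
\begin{enumerate}
\item[(a)] every sequence $(t_nf)$ with $t_n\in(0,1]$ is synchronizing;
\item[(b)] for every $t\in(0,1]$ the sequence $f,tf,f,tf,\dots$ is
synchronizing;
\item[(c)] on $(0,p]$ the function $f^2(x)/x$ is strictly decreasing and
the function $xf^2(x)$ is strictly increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p=0$, then $f(x)<x$ for $x>0$, all trajectories decrease to $0$, and
all three conditions hold. Let $p>0$. Then $f(x)>x$ on $(0,p)$ and
$f(x)<x$ on $(p,a]$. Obviously (a) implies (b).

Assume (b). Then each map $tf^2$ has at most one positive periodic
point. We have $f^2(x)>x$ for small $x>0$, and $f^2(p)=p$, so $f^2(x)>x$
on the whole of $(0,p)$. Let $0<x<y\le p$. If $f^2(x)/x=f^2(y)/y$, then
both points are fixed by $tf^2$ for $t=x/f^2(x)\le1$. If
$xf^2(x)=yf^2(y)$, then they are interchanged by $tf^2$ for
$t=x/f^2(y)<1$. So both functions in (c) are one-to-one, and hence
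strictly monotone. The first one has its minimum at $p$, and the second
one tends to $0$ at $0$. This proves (c).

Assume (c). Let $c$ be the maximum point of $f$, let $\gamma=f(c)$, let
$b$ be the isoclinic point, and write $L=L_f$. If $c\le p$, then
$f(\gamma)=f^2(c)\ge c$, and if $c>p$, then $\gamma<c$. In both cases
$f$ is positive on $(0,\gamma]$, so every $tf$ maps this interval into
itself. Moreover, $p\le b$. Indeed, otherwise $c\le b<p<\gamma$, so
$L(x)L(f(x))>1$ near $p$ and $f^2(x)/x$ increases there. Consequently,
\begin{equation}\label{down}
f(x)\le f(b)\le b\qquad\text{for }x\ge b.
\end{equation}

By Lemma~\ref{el}, the weight $m(x)=\max(1,|L(x)|)$ is nondecreasing and
equals $1$ for $x\le b$. For $x,y\in(0,\gamma]$ put
\[
d(x,y)=\left|\int_x^ym(u)\frac{du}u\right|\ge|\log(x/y)|.
\]
This is finite and continuous, because to the right of $b$ the integrand
is the derivative of $-\log f$. Let
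\[
q(u)=\frac{|L(u)|\,m(f(u))}{m(u)}.
\]
If $f(u)\le b$, then $q(u)\le1$, with strict inequality for $u<b$. If
$f(u)>b$, then $u<b$ by~\eqref{down}, so $f(u)>u$ and $u<p$. For almost
all such $u$,
\begin{equation}\label{q}
q(u)=|L(u)L(f(u))|=\left|\frac{u\,(f^2)'(u)}{f^2(u)}\right|,
\end{equation}
which is at most $1$ by (c). Thus $q\le1$ almost everywhere, and
\[
\Delta(x,y)=\left|\int_x^y(1-q(u))\,m(u)\frac{du}u\right|
\]
is a continuous function on $(0,\gamma]^2$. From~\eqref{cov} and
$m(tf(u))\le m(f(u))$ we get
\begin{equation}\label{lyap}
d(tf(x),tf(y))\le d(x,y)-\Delta(x,y)\qquad\text{for }t\in(0,1].
\end{equation}

We claim that
\begin{equation}\label{zero}
\text{if $x\ne y$ and $\Delta(x,y)=0$, then $x,y\ge b$.}
\end{equation}
Otherwise $q=1$ almost everywhere on an open subinterval of $(0,b)$.
Then $f>b$ almost everywhere on it, so on a smaller interval $f$ is
monotone with values in $(b,a)$. There $f^2$ is monotone, and
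by~\eqref{q} one of the functions in (c) is constant. This contradiction
proves~\eqref{zero}.

Take two positive trajectories of $(t_nf)$. From time $1$ on they lie in
$(0,\gamma]$. By~\eqref{lyap}, the numbers $|\log(x_n/y_n)|$ are bounded
and $\Delta(x_n,y_n)\to0$. Suppose that $|x_n-y_n|$ does not tend to
$0$. Then along a subsequence
\[
(t_{n-1},x_{n-1},y_{n-1},x_n,y_n)\to(t,x',y',x,y),\qquad x\ne y.
\]
Since $x=tf(x')$ and $y=tf(y')$, also $x'\ne y'$. The ratios are
bounded, so $x',y',x,y$ are all positive, and
$\Delta(x',y')=\Delta(x,y)=0$. By~\eqref{zero}, all four points are at
least $b$. Now~\eqref{down} gives $x,y\le b$, so $x=y=b$. This
contradiction proves (a).
\end{proof}

For the standard unimodal maps, condition (c) holds all the way to the
first period doubling. We denote by
$Sf=f'''/f'-\frac32(f''/f')^2$ the Schwarzian derivative, and use a
variant of Singer's minimum principle~\cite{Singer}.

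\begin{corollary}\label{schw}
Let $f\in\CC$ be of class $C^3$, with $f(a-x)=f(x)$, with $Sf<0$ away
from $a/2$, and with a fixed point $p>0$. Then the conditions of
Theorem~\ref{exact} hold if and only if $f'(p)\ge-1$. In particular, the
family $\{\rho x(1-x):0<\rho\le r\}$ on $[0,1]$ is synchronizing if and
only if $r\le3$.
\end{corollary}

\begin{proof}
If $f'(p)<-1$, then $f^2(x)/x$ increases near $p$. Let $f'(p)\ge-1$, so
that $p\le b$, and put $c=a/2$. It suffices to show that $f^2>0$ and
$|L(x)L(f(x))|<1$ on $(0,p)$. If $p\le c$, both factors are in $(0,1)$.
So let $p>c$.

Put $h(u)=\log f(e^u)$ and $H=h\circ h$. For $x=e^u\in(c,p]$ we have
$H'(u)=L(x)L(f(x))>0$, and the chain rule for $S$ gives
\[
SH(u)=x^2S(f^2)(x)+\tfrac12\bigl(H'(u)^2-1\bigr).
\]
Hence $H'''<0$ at every point of $(\log c,\log p]$ where $H'\le1$ and
$H''=0$. At $u_0=\log p$ we have $h'\in[-1,0)$, and $h''\le0$ by
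Lemma~\ref{el}(b). So at this point $H'\le1$ and
$H''=h''h'(h'+1)\ge0$. It follows that $H''>0$ just to the left of
$u_0$. If $H''$ had a zero in $(\log c,u_0)$, then at the largest one we
would have $H'<1$ and $H'''\ge0$, which is impossible. Therefore
$0<H'<1$ on $(\log c,u_0)$. In particular $f^2(c)\ge c$, so $\max f<a$
and $f^2>0$ on $(0,p)$.

It remains to consider $x\le c$, where $0\le L(x)<1$. If $f(x)\le p$,
then $|L(f(x))|\le1$. If $f(x)>p$ and $x<c$, then $\hat x=a-x$ lies in
$(c,p)$, with $f(\hat x)=f(x)$ and $|L(x)|<|L(\hat x)|$, so the
inequality at $x$ follows from the one at $\hat x$. Finally, $L(c)=0$.

For $f(x)=rx(1-x)$ we have $p=0$ if $r\le1$, and $f'(p)=2-r$ otherwise.
\end{proof}

For a general map, period two in Theorem~\ref{exact} cannot be replaced
by period one.

\begin{example}
On $[0,2]$ let $f(x)=\min\bigl(x(21-x)/10,\,(11-x^2)/5\bigr)$. Its
maximum is $f(1)=2$. If $t\le1/2$, then $tf$ takes values in $[0,1]$,
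where it is increasing and strictly concave. If $1/2<t\le1$, then every
positive trajectory of $tf$ enters the interval $[1,2t]$, which is
mapped into itself with Lipschitz constant at most $4/5$. So every
constant sequence $tf,tf,\dots$ is synchronizing. However, as
$x\nearrow1$,
\[
L(x)L(f(x))\to-\frac{19}{20}\cdot\frac87<-1.
\]
Thus $xf^2(x)$ decreases just to the left of $1<p$, and (c) fails.
\end{example}

\section{Attracting graphs}\label{sec-ag}

We return to the skew product~\eqref{skew}, where each $\psi_\te$
belongs to $\CC$ or is identically zero. We write
$F^n(\te,x)=(R^n(\te),\psi^n_\te(x))$.

\begin{definition}
A point $(\te,x)$ \emph{survives} if $\psi^n_\te(x)>0$ for all $n\ge0$.
The map $F$ is \emph{synchronizing} if
$|\psi^n_\te(x)-\psi^n_\te(y)|\to0$ whenever $(\te,x)$ and $(\te,y)$
survive. A function $\phi:B\to[0,a]$ \emph{attracts} $(\te,x)$ if
$|\psi^n_\te(x)-\phi(R^n(\te))|\to0$. It is \emph{attracting} if it
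attracts all surviving points, and \emph{invariant} if
$\psi_\te(\phi(\te))=\phi(R(\te))$.
\end{definition}

The two preceding sections give conditions under which $F$ is
synchronizing for every base. The construction of
\cite[Theorem~6.5]{AM} needs nothing more.

\begin{lemma}
An attracting function exists if and only if $F$ is synchronizing.
\end{lemma}

\begin{proof}
Necessity is clear. We define $\phi$ separately on each full orbit of
$R$, that is, on each class of points whose forward orbits meet. If the
class contains no periodic point, choose a surviving point $(\te,z)$
over it; if there is none, put $\phi=0$ on the class. If the class
contains a point $\te$ of period $k$, let $z$ be the largest fixed point
of $\psi^k_\te$. In both cases put $\phi(R^n(\te))=\psi^n_\te(z)$ for
$n\ge0$, and $\phi=0$ on the rest of the class. If $z>0$, then $\phi$
attracts all surviving points over the class by synchronization. If
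$z=0$, then $\psi^k_\te(x)<x$ for all $x>0$, so all trajectories over
the class tend to $0$.
\end{proof}

In the presence of an invariant measure, \cite[Theorem~6.8]{AM} uses
monotonicity to produce an invariant function. We can do without it. The
last statement of the next theorem, and its proof, follow
Keller~\cite{Keller}, who treated increasing maps.

\begin{theorem}\label{meas}
Let $R$ be an invertible ergodic measure preserving map of a standard
probability space $(B,\mu)$, and let $F$ be measurable and
synchronizing. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is a measurable function $\phi$ which is positive and
invariant almost everywhere. It is unique up to a null set, and attracts
all surviving points of almost every fiber.
\item[(b)] For almost every $\te$, the averages
$\frac1n\sum_{k<n}\psi^k_\te(x)$ tend to $0$ uniformly in $x$.
\end{enumerate}
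Suppose that $\psi_\te=g(\te)f$, where $f$ satisfies the conditions of
Theorem~\ref{exact}, $0\le g\le1$ and $\log g$ is integrable. Then
\textup{(a)} holds if and only if
\[
\lambda=\lim_{x\searrow0}\log\frac{f(x)}x+\int\log g\,d\mu>0.
\]
\end{theorem}

\begin{proof}
We use the following standard facts \cite[Sections 1.4 and 1.5]{Ar}. The
probability measures on $B\times[0,a]$ with marginal $\mu$ form a
compact set in the weak topology given by the bounded measurable
functions that are continuous in $x$, and $F$ acts on this set
continuously. Since $R$ is invertible, such a measure $\nu$ is invariant
if and only if its conditional measures satisfy
$(\psi_\te)_*\nu_\te=\nu_{R(\te)}$ almost everywhere.

The functions $A_n(\te)=\max_x\sum_{k<n}\psi^k_\te(x)$ form a
subadditive sequence. By Kingman's theorem, $A_n/n$ converges almost
everywhere to a constant $A$. If $A=0$, then (b) holds. Let $A>0$.
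Choose measurably a point $\xi_n(\te)$ at which the sum exceeds
$A_n(\te)-1$, lift $\mu$ to the graph of $\xi_n$, and average the images
of this lift under $F^k$, $0\le k<n$. A limit point $\nu$ of these
averages is invariant, and $\int x\,d\nu=A$.

We have $\nu_{R(\te)}(\{0\})\ge\nu_\te(\{0\})$, so by ergodicity
$\nu_\te(\{0\})$ is almost everywhere equal to a constant, which is
smaller than $1$. Therefore $\nu$-almost every point with $x>0$
survives, and the normalized restrictions $\nu'_\te$ of $\nu_\te$ to
$(0,a]$ satisfy $(\psi_\te)_*\nu'_\te=\nu'_{R(\te)}$. Hence the integral
\[
\iiint|\psi^n_\te(x)-\psi^n_\te(y)|\,d\nu'_\te(x)\,d\nu'_\te(y)\,d\mu(\te)
\]
does not depend on $n$. By synchronization it tends to $0$. So
$\nu'_\te$ is concentrated at one point $\phi(\te)>0$, and $\phi$ is
invariant. Attraction follows from synchronization. By Birkhoff's
theorem, two such functions coincide almost everywhere, and (a) excludes
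(b).

Now let $\psi_\te=g(\te)f$. If $p=0$, then $\lambda\le0$ and all
trajectories tend to $0$. Let $p>0$ and $\gamma=\max f$. As we saw in
the proof of Theorem~\ref{exact}, $f(\gamma)>0$. So the strictly
decreasing function $\ell(x)=\log(f(x)/x)$ is bounded below on
$(0,\gamma]$. For almost every $\te$, all $x_0\in(0,\gamma]$ and
$x_k=\psi^k_\te(x_0)$,
\[
\frac1n\log\frac{x_n}{x_0}
=\frac1n\sum_{k<n}\log g(R^k(\te))+\frac1n\sum_{k<n}\ell(x_k).
\]
In case (b), the lower limit of the right-hand side is at least
$\lambda$, so $\lambda\le0$. In case (a), take $x_0=\phi(\te)$. By
recurrence, the left-hand side tends to $0$ along a subsequence. So
Birkhoff's theorem gives
$0=\int\log g\,d\mu+\int\ell\circ\phi\,d\mu<\lambda$.
\end{proof}

\section{Missing attractors}\label{sec-ma}

Question~6.7 of~\cite{AM} asks whether a continuous monotone equiconcave
skew product over a homeomorphism of a compact metric space always has a
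Borel attracting function. Over a minimal base, this happens only in the
most regular situation.

\begin{theorem}\label{borel}
Let $R$ be a minimal homeomorphism of a compact metric space $B$. Let
$F$ be continuous and synchronizing, with each $\psi_\te$ either
identically zero or positive on $(0,a]$. If there is a Borel attracting
function, then there is a continuous invariant attracting function.
\end{theorem}

\begin{proof}
The set $Z=\{\te:\psi_\te\equiv0\}$ is closed. If it has nonempty
interior, then no point survives and we take the zero function. Assume
that $Z$ is nowhere dense, and let $\phi$ be Borel and attracting. The
restriction of a Borel function to a suitable dense $G_\delta$ set is
continuous. Removing $Z$ from this set and intersecting its images under
all powers of $R$, we get a dense $G_\delta$ set $B_0=R(B_0)$ such that
$\phi|_{B_0}$ is continuous and $(\te,a)$ survives for all $\te\in B_0$.

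Put $u_n(\te)=\psi^n_\te(a)$ and fix $\eps>0$. The sets
\[
\{\te\in B_0:|u_n(\te)-\phi(R^n(\te))|\le\eps\text{ for all }n\ge N\}
\]
are closed in $B_0$ and cover it. By Baire's theorem, for some $N$ this
set contains $U\cap B_0$, where $U\subset B$ is open and nonempty. By
minimality, the open sets $R^n(U)$, $n\ge N$, cover $B$. On
$R^n(U)\cap B_0$ the function $\phi$ differs by at most $\eps$ from the
continuous function $u_n\circ R^{-n}$. So the oscillation of
$\phi|_{B_0}$ at each point of $B$ is at most $2\eps$. Since $\eps$ is
arbitrary, $\phi|_{B_0}$ extends to a continuous function $\phi^*$ on
$B$.

By continuity, $|u_n-\phi^*\circ R^n|\le\eps$ on the whole of $U$ for
$n\ge N$. If $(\te,x)$ survives, choose $k\ge0$ with $R^k(\te)\in U$.
Then $(R^k(\te),a)$ also survives, and synchronization gives
$\limsup|\psi^n_\te(x)-\phi^*(R^n(\te))|\le\eps$. Hence $\phi^*$ is
attracting.

Finally, fix $\te\in B_0$. For $\te'\in B$ choose $n_j\to\infty$ with
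$R^{n_j}(\te)\to\te'$. Then $u_{n_j}(\te)\to\phi^*(\te')$ and
$u_{n_j+1}(\te)\to\phi^*(R(\te'))$, so $\phi^*$ is invariant.
\end{proof}

\begin{corollary}
Let $R$ and $F$ be as in Theorem~\ref{borel}. If some $\psi_\te$ is
identically zero and case \textup{(a)} of Theorem~\ref{meas} holds for
some ergodic measure, then there is no Borel attracting function.
\end{corollary}

\begin{proof}
A continuous invariant function vanishes on a dense forward orbit, so it
is zero. By recurrence, the zero function does not attract typical
points of the graph of a positive invariant function.
\end{proof}

For instance, take an irrational rotation of $\R/\Z$ and
$\psi_\te(x)=3|\sin\pi\te|\,x/(1+x)$ on $[0,3]$. This system is monotone
and equiconcave, and $\lambda=\log(3/2)>0$. So the answer to
Question~6.7 of~\cite{AM} is negative.

For monotone fiber maps, the pullback attractor
$\phi_K(\te)=\lim_n\psi^n_{R^{-n}(\te)}(a)$ is an invariant function.
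Question~6.9 of~\cite{AM} asks whether it attracts in almost every fiber
also when it vanishes almost everywhere. Failure of forward attraction
at a zero exponent is known for differential equations that are linear
near zero~\cite{LOS}. For independent forcing, it is related to the
recurrence of critical affine recursions~\cite{BBE}. We show that it
occurs for equiconcave maps over every irrational rotation.

\begin{theorem}\label{crit}
Let $R(\te)=\te+\omega$ be an irrational rotation of $\R/\Z$. There is a
continuous function $h$ with $|h|\le1/2$ such that for the monotone
equiconcave system
\[
\psi_\te(x)=e^{h(\te)}\frac x{1+x},\qquad x\in[0,2],
\]
and for Lebesgue almost every $\te$, we have $\phi_K(\te)=0$ and
$\limsup_n\psi^n_\te(x)>0$ for all $x>0$. No measurable function
attracts a surviving point in almost every fiber.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ denote the distance to the nearest integer. Put $T_0=1$
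and choose positive integers $q_m$, $m\ge1$, such that the numbers
$T_m=1/(2\|q_m\omega\|)$ satisfy $T_m\ge9^{m+3}T_{m-1}$. Define
\[
h(\te)=\sum_{m=1}^\infty3^{-m}\cdot
2T_m\bigl(\|q_m\te\|-\|q_m(\te+\omega)\|\bigr).
\]
The $m$-th term is bounded by $3^{-m}$ and has integral zero. So $h$ is
continuous, $|h|\le1/2$ and $\int h=0$. Apply Theorem~\ref{meas} with
$f(x)=e^{1/2}x/(1+x)$ and $g=e^{h-1/2}$. Since $\lambda=0$, case (b)
holds. By Birkhoff's theorem, $\phi_K$ vanishes almost everywhere, and
so does every measurable function that attracts a point in almost every
fiber. It remains to prove the statement about the upper limit.

Fix $\te$. Let $\eta_m=\pm1/(2T_m)$ be congruent to $q_m\omega$ modulo
$1$, and for real $t$ put
\[
V_m(t)=-2T_m\|q_m\te+t\eta_m\|,\qquad
W(t)=\sum_{m=1}^\infty3^{-m}\bigl(V_m(t)-V_m(0)\bigr).
\]
The function $V_m$ is a triangular wave with period $2T_m$, slopes
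$\pm1$ and maximum $0$. The function $W$ has Lipschitz constant $1/2$,
and $W(n)=\sum_{k<n}h(R^k(\te))$. For $x_n=\psi^n_\te(x_0)$ we have
$1/x_{n+1}=e^{-h(R^n(\te))}(1+1/x_n)$, so
\begin{equation}\label{recip}
\frac1{x_n}=\frac{e^{-W(n)}}{x_0}+\sum_{k=1}^ne^{-(W(n)-W(n-k))}.
\end{equation}

Let $D_M$ be the set of those $\te$ for which $V_M$ increases on
$[0,T_M/2]$. Its measure is $1/4$. For $\te\in D_M$ put $t_M=T_M/2$. For
$m=M-1,\dots,1$ let $t_m$ be the largest zero of $V_m$ not exceeding
$t_{m+1}$, and put $t=t_1$. Then, for $1\le m\le M$,
\[
0\le t_m-t\le2(T_1+\dots+T_{m-1})\le3T_{m-1}\le T_m/4.
\]
In particular, $T_M/4\le t\le T_M/2$. We claim that
\begin{equation}\label{rise}
W(t)-W(t-k)\ge\sqrt k-3/2\qquad\text{for }0\le k\le t.
\end{equation}
Let $j\in[1,M]$ be the least index with $k\le T_j/2$. The function $V_j$
increases on $[t-k,t]$, because this interval lies in $[t_j-T_j,t_j]$ if
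$j<M$, and in $[0,T_M/2]$ if $j=M$. So the difference $V_m(t)-V_m(t-k)$
equals $k$ for $m=j$. It is at least $-k$ for $m>j$, and at least
$V_m(t)\ge-3T_{m-1}$ for $m<j$. If $j=1$, the left-hand side
of~\eqref{rise} is therefore at least $k/6\ge\sqrt k-3/2$. If $j\ge2$,
then $k>T_{j-1}/2\ge9^{j+2}T_{j-2}/2$, and the left-hand side is at
least
\[
\frac{3^{-j}k}2-\frac32T_{j-2}\ge\frac{3^{-j}k}4\ge\sqrt k.
\]
This proves~\eqref{rise}.

For $n=\lfloor t\rfloor$ we get $W(n)-W(n-k)\ge\sqrt k-5/2$ for
$1\le k\le n$, so by~\eqref{recip},
\[
\frac1{x_n}\le e^{5/2}\Bigl(\frac1{x_0}+\sum_{k=1}^\infty
e^{-\sqrt k}\Bigr).
\]
Thus $\limsup x_n>0$ whenever $\te$ belongs to infinitely many sets
$D_M$. The set of such $\te$ has measure at least $1/4$. By
synchronization, $\limsup x_n$ does not depend on $x_0>0$ and is an
$R$-invariant function of $\te$. By ergodicity, it is positive almost
everywhere.
\end{proof}

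We end with a case that our results do not cover. For the multiples of
one map with the forcing confined to an interval $[s,1]$, $s>0$,
Corollary~\ref{family} says nothing about the endpoints of this
interval.

\begin{question}
Let $\{f\}\subset\CC$ be equiconcave and let $0<s<1$. If every periodic
sequence $(t_nf)$ with $t_n\in[s,1]$ is synchronizing, is the same true
for every sequence with $t_n\in[s,1]$?
\end{question}

\end{document}
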